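# Connectivity of inhomogeneous random graphs by counting bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devroye and Fraiman determined the connectivity threshold of the random graph with edge probabilities $\min\{1,\kappa(X_i,X_j)\log n/n\}$. We give a short, self-contained proof of their theorem. Since a graph has fewer bridges than vertices, one component contains almost every vertex. A one-vertex estimate then shows that this component contains every vertex. The proof uses no union bound over cuts, no exponential tail inequality, no discretization and no continuity of the kernel.

## 1. Introduction

Let $(S,\mu)$ be a probability space and let $\kappa:S\times S\to[0,\infty)$ be symmetric and measurable. Let $X_1,X_2,\dots$ be independent *types* with law $\mu$, and write
$$p=\frac{\log n}{n},\qquad \kappa_{ij}=\kappa(X_i,X_j).$$
The graph $G=G(n,\kappa)$ has vertex set $\{1,\dots,n\}$. Given the types, each pair $ij$ is an edge independently with probability $\min\{1,p\kappa_{ij}\}$. Put
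$$\lambda(x)=\int\kappa(x,y)\,d\mu(y),\qquad \lambda_2(x)=\Big(\int\kappa(x,y)^2\,d\mu(y)\Big)^{1/2},\qquad \lambda_*=\operatorname{ess\,inf}\lambda .$$
The kernel is *irreducible* if there is no measurable $A$ with $0<\mu(A)<1$ such that $\kappa=0$ almost everywhere on $A\times A^c$. "With high probability" means with probability tending to $1$ as $n\to\infty$.

**Theorem.**

**(a)** *If $\lambda_*>1$, $\kappa$ is irreducible and $\lambda_2\in L^\infty(\mu)$, then $G(n,\kappa)$ is connected with high probability.*

**(b)** *If $\lambda_*<1$ and $\lambda_2<\infty$ almost everywhere, then with high probability $G(n,\kappa)$ has an isolated vertex, and so is disconnected.*

This contains the main theorem of Devroye and Fraiman [4, Theorem 1]. That theorem has the same two conclusions about connectivity. It assumes that $S$ is a separable metric space and that $\kappa$ is irreducible and almost everywhere continuous, with $\lambda_2\in L^\infty$.

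### Previous work

The case of constant $\kappa$ is due to Erdős and Rényi [5].

Devroye and Fraiman [4] prove (b), for $\lambda_2\in L^2$, by the second moment method. They prove connectivity by a union bound over the vertex sets that could be cut off from the rest, in three ranges of size:

- Sets of size at most $en^{3/4}$ are handled by a Laplace transform estimate.
- Larger sets, up to size $\delta n$, are handled by a Bernstein-type inequality.
- The remaining sets are handled using the refining partitions of $S$ from [2], lower approximations of $\kappa$, an analysis of the resulting finite graphs of cells, and Chernoff bounds. This is where continuity is used.

Federico [6] proves the analogous threshold in a different model, in which vertices correspond to fixed intervals and edges are unconditionally independent. He uses a union bound over cuts in two ranges, together with a uniform lower bound on the cuts of an irreducible kernel from [1].

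Hladký and Viswanathan [8] strengthen the conclusion of [4] to $k$-connectivity for every fixed $k$. They keep the continuity assumption and remark that it is probably not optimal.

Gacitúa Fuentes, Kiwi and Pavez-Signé [7] prove a hitting-time theorem for connectivity in graphs sampled from a graphon, and they locate the hitting time. By thinning, their results give the threshold for bounded kernels on $[0,1]$ without continuity. We therefore do not claim priority for removing that assumption.

### What is new

The contribution is the proof of (a), which never estimates the probability of a given cut. All three size ranges of [4], and the tools used for them, are replaced by three short steps.

1. Counting bridges shows that two vertices with $\kappa_{ij}>0$ are unlikely to lie in different components.
2. Irreducibility extends this to arbitrary pairs, so one component has $n-o(n)$ vertices.
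3. A given vertex misses such a component with probability $o(1/n)$.

To our knowledge this route to the theorem is new, though its ingredients have precedents. Step 1 is a form of the sampling lemma of Karger, Klein and Tarjan [10], proved in the spirit of Chan's backwards analysis [3]. The lemma in Step 2 is due to Janson [9, Lemma 5.2]. Step 3 uses the standard device of exposing one vertex last.

The proof of (b) is the second moment argument of [4]. We shorten it by building a bound on $\lambda_2$ into the set of types counted, which removes the separate treatment of exceptional types.

Everything is proved below. We use only basic measure theory and the inequalities of Markov and Chebyshev.

## 2. Proof of (a)

We first reduce to a bounded kernel. Since $\kappa-\min\{\kappa,K\}\le\kappa^2/K$, replacing $\kappa$ by $\min\{\kappa,K\}$ lowers $\lambda_*$ by at most $\|\lambda_2\|_\infty^2/K$. So for a large constant $K$ we still have $\lambda_*>1$. The new kernel has the same zero set, so it is irreducible. Its graph can be coupled to be a spanning subgraph of the original graph.

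We may therefore assume that $\kappa\le K$. We take $n$ so large that $pK<1$, and the edge probabilities are then $p\kappa_{ij}$.

Write $i\nleftrightarrow j$ if $i$ and $j$ lie in different components of $G$.

### Step 1. Counting bridges

A *bridge* is an edge that lies on no cycle. The bridges of $G$ form a forest, so there are at most $n-1$ of them. By symmetry, a given pair $ij$ is a bridge with probability at most $(n-1)/\binom n2=2/n$.

The pair $ij$ is a bridge exactly when it is an edge and the other edges contain no path from $i$ to $j$. Given the types, these two events are independent. The first has conditional probability $p\kappa_{ij}$, and the second holds whenever $i\nleftrightarrow j$. Hence
$$\mathbb E\big[\kappa_{ij}\mathbf 1_{\{i\nleftrightarrow j\}}\big]\le\frac{\mathbb P(ij\text{ is a bridge})}{p}\le\frac{2}{\log n}.\tag{1}$$

### Step 2. One component contains almost every vertex

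Let $H$ be the infinite graph on $\{1,2,\dots\}$ whose edges are the pairs $ij$ with $\kappa_{ij}>0$.

**Lemma.** *Almost surely, $H$ contains a path from $1$ to $2$.*

*Proof.* For $x,y\in S$, say that $x$ is *linked* to $y$ if there is a chain $x=z_0,z_1,\dots,z_\ell=y$, with $\ell\ge1$ and every $\kappa(z_{r-1},z_r)>0$, whose interior points are among $X_3,X_4,\dots$. It suffices to show that $X_1$ is almost surely linked to $X_2$.

Fix $x$ with $\lambda(x)>0$; almost every $x$ qualifies. Let
$$A=\{y\in S:\ \mathbb P(x\text{ is linked to }y)=1\}.$$
This set is measurable by Fubini's theorem. It contains $\{y:\kappa(x,y)>0\}$, so $\mu(A)>0$.

Almost surely, $x$ is linked to every $X_j$, $j\ge3$, that falls in $A$. Indeed, deleting $X_j$ from $X_3,X_4,\dots$ leaves a sequence with the same law that is independent of $X_j$.

Now suppose that $z\in S$ is such that $\{y\in A:\kappa(y,z)>0\}$ has positive measure. Almost surely some $X_j$, $j\ge 3$, falls in this set, and then $x$ is linked to $z$ through $X_j$. So $z\in A$.

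It follows that $\kappa=0$ almost everywhere on $A\times A^c$, and irreducibility gives $\mu(A)=1$. Conditioning on $X_1=x$ and $X_2=y$ completes the proof. $\square$

For $2\le m\le n$, let $H_m$ be the graph on $\{1,\dots,m\}$ whose edges are the pairs $ij$ with $\kappa_{ij}\ge1/m$. If $H_m$ contains a path from $1$ to $2$ but $1\nleftrightarrow2$, then $i\nleftrightarrow j$ for some edge $ij$ of that path. By (1) and Markov's inequality, each pair satisfies
$$\mathbb P(\kappa_{ij}\ge 1/m\text{ and }i\nleftrightarrow j)\le \frac{2m}{\log n}.$$
Summing over the $\binom m2$ pairs gives
$$\mathbb P(1\nleftrightarrow2)\le\mathbb P(H_m\text{ has no path from }1\text{ to }2)+\frac{m^3}{\log n}.$$
The first term on the right does not depend on $n$. By the Lemma it tends to $0$ as $m\to\infty$, because the graphs $H_m$ increase to $H$. Letting $n\to\infty$ and then $m\to\infty$, we get $\mathbb P(1\nleftrightarrow 2)\to0$. By symmetry,
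$$\mathbb E\,\#\{j:1\nleftrightarrow j\}=o(n).\tag{2}$$

### Step 3. That component contains every vertex

Fix $0<\delta<1/2$ with $\lambda_*-K\delta>1$. Call a component a *giant* if it has at least $(1-\delta)n$ vertices. A graph on at most $n$ vertices has at most one giant. By (2) and Markov's inequality, $G$ has a giant with high probability.

Call a vertex $v$ *bad* if $G-v$ has a giant and $v$ has no neighbour in it. If $G$ has a giant, then every vertex $v$ outside it is bad, because that giant is also a component of $G-v$. So it suffices to show that each $v$ is bad with probability $o(1/n)$.

Condition on all the types and on $G-v$. The edges at $v$ are still independent, with probabilities $p\kappa_{vj}$. If $G-v$ has a giant $L$, then $v$ is bad with conditional probability
$$\prod_{j\in L}(1-p\kappa_{vj})\le(1-pK)^{-\delta n}\prod_{j\ne v}(1-p\kappa_{vj}).\tag{3}$$
The inequality holds because the product on the right has at most $\delta n$ extra factors, each at least $1-pK$. If $G-v$ has no giant, the conditional probability is $0$. So the right side of (3), which does not involve $L$, is an upper bound in both cases.

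Given $X_v$ alone, the $n-1$ factors $1-p\kappa_{vj}$ are independent, each with mean $1-p\lambda(X_v)$. This mean is almost surely at most $1-p\lambda_*$. Taking expectations,
$$\mathbb P(v\text{ is bad})\le(1-pK)^{-\delta n}(1-p\lambda_*)^{n-1}=n^{K\delta-\lambda_*+o(1)}=o(1/n).$$
This proves (a). $\blacksquare$

## 3. Proof of (b)

Here $\kappa$ is the original, possibly unbounded, kernel. Choose $c<1$ and $M<\infty$ such that
$$B=\{x:\lambda(x)\le c,\ \lambda_2(x)\le M\}$$
has positive measure. Let $N$ be the number of isolated vertices with type in $B$, and put
$$a_n=\int_B n^{1-\lambda(x)}\,d\mu(x)\ge\mu(B)\,n^{1-c}\to\infty .$$
We use the inequalities $1-t\le 1-\min\{1,t\}\le e^{-t}\le1-t+t^2/2$ for $t\ge0$, and the fact that $np^2\to0$. The estimates below are uniform in $x,y\in B$.

Given $X_1=x$, the other vertices are adjacent to $1$ independently, so
$$\mathbb P(1\text{ is isolated}\mid X_1=x)\ge(1-p\lambda(x))^{n-1}=(1+o(1))\,n^{-\lambda(x)}.$$
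Similarly, ignoring the pair $12$ and using $(s+t)^2/2\le s^2+t^2$,
$$\begin{aligned}
\mathbb P(1\text{ and }2\text{ are isolated}\mid X_1=x,\,X_2=y)
&\le\Big(\int e^{-p\kappa(x,z)-p\kappa(y,z)}\,d\mu(z)\Big)^{n-2}\\
&\le\big(1-p\lambda(x)-p\lambda(y)+2p^2M^2\big)^{n-2}\\
&=(1+o(1))\,n^{-\lambda(x)-\lambda(y)}.
\end{aligned}$$
Integrating over $B$ and over $B\times B$ gives $\mathbb EN\ge(1+o(1))a_n$ and $\mathbb E[N(N-1)]\le(1+o(1))a_n^2$. By Chebyshev's inequality,
$$\mathbb P(N=0)\le\frac{\operatorname{Var}N}{(\mathbb EN)^2}=\frac{\mathbb E[N(N-1)]}{(\mathbb EN)^2}+\frac1{\mathbb EN}-1\le o(1).$$
This proves (b). $\blacksquare$

**Remark.** In (a), the hypothesis $\lambda_2\in L^\infty$ was used only to truncate the kernel. The proof therefore gives connectivity with high probability for every irreducible kernel satisfying
$$\operatorname*{ess\,inf}_x\int\min\{\kappa(x,y),K\}\,d\mu(y)>1\quad\text{for some }K<\infty .$$
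The example in [4, Section 4] shows that this condition cannot be replaced by $\lambda_*>1$ alone.
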